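\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{teo}{\sc Theorem}[section]
\newtheorem{cor}[teo]{\sc Corollary}
\newtheorem{lemma}[teo]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{\sc Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Zero distribution for positive systems of weights]{On positive systems of weights and the zero distribution of multiple orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multiple orthogonal polynomials for an arbitrary system of weights on the real line that defines a positive point ensemble. This class contains the AT, Angelesco and Nikishin systems, with bounded or unbounded supports and with continuous or discrete components. We prove that the zeros of the type II polynomial, the sign changes of the type I form, the diagonal of the Christoffel--Darboux kernel and the random points of the ensemble have the same distribution at every scale. The error is bounded by an absolute constant for smooth test functions, and by a logarithm, which cannot be improved, for intervals. No regularity of the weights and no bound on the recurrence coefficients is assumed. It follows that, along subsequences, the weak asymptotics is always described by a convex equilibrium problem with a unique solution. The variance estimate is extended to ensembles of mixed type.

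Bibliography: 34 titles.
\end{abstract}

{\it A.M.S. Subject Classification.} Primary: 42C05, 30C15; Secondary: 41A21, 60B20, 60G55.

\section{Introduction}

Let $ds_i=s_i'\,d\sigma$, $i=1,\dots,m$, be measures on the real line, and let $(n_1,\dots,n_m)$ be a multi-index with $n_1+\dots+n_m=n$. The multiple orthogonal polynomial of type II is a monic polynomial of degree $n$ orthogonal to the $n$ functions
\begin{equation}\label{mop}
x^j s_i'(x),\qquad 0\le j<n_i,\quad 1\le i\le m .
\end{equation}
Gonchar and Rakhmanov \cite{GR} described the limit distribution of its zeros for Angelesco systems by means of a vector equilibrium problem. Their method extends to the systems introduced by Nikishin \cite{Nik}, see \cite{GRS}. Aptekarev, L\'opez Lagomasino and Mart\'inez-Finkelshtein \cite{ALM} treated Nikishin systems of two measures with unbounded supports and a discrete component. Such systems occur in symmetric cases of the random matrix model with external source \cite{BDK}, and a related structure appears in the two-matrix model \cite{DuK}.

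Each of these results relies on a special form of the weights, which either reduces the problem to ordinary orthogonality or produces a spectral curve. What the examples have in common is only a sign condition.

\begin{defi}\label{positive}
Let $\sigma$ be a $\sigma$-finite positive Borel measure on $\R$, and let $w_1,\dots,w_n$ be real Borel functions with $\int(1+|x|)^n|w_k|\,d\sigma<\infty$. We call this system \emph{positive} if, possibly after a change of sign of $w_1$,
\[
\det[w_k(x_j)]_{j,k=1}^n\ge0\qquad\text{for $\sigma^{\otimes n}$-almost all } x_1<\dots<x_n,
\]
and the determinant does not vanish almost everywhere.
\end{defi}

The functions \eqref{mop} form a positive system for Angelesco systems, for AT (algebraic Chebyshev) systems and, in particular, for Nikishin systems \cite{FL,Kui}. The number of weights may grow with $n$, and the $w_k$ need not have the form \eqref{mop} at all.

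A positive system determines a unique monic polynomial $P_n$ of degree $n$ and a unique linear combination $L_n$ of the $w_k$ such that
\[
\int P_nw_k\,d\sigma=0,\quad 1\le k\le n,\qquad\qquad \int x^jL_n\,d\sigma=\delta_{j,n-1},\quad 0\le j<n .
\]
They are the polynomial of type II and the form of type I. The remainder of the Hermite--Pad\'e approximation of type I is
\[
R_n(z):=\int\frac{L_n(x)\,d\sigma(x)}{z-x}.
\]
The system also determines a probability measure on $\R^n$, the \emph{polynomial ensemble}
\begin{equation}\label{ens}
\mathrm{const}\cdot\Delta(x)\det[w_k(x_j)]\prod_{j=1}^n d\sigma(x_j),\qquad \Delta(x)=\prod_{i<j}(x_j-x_i).
\end{equation}
We write $\E$ for the expectation and put
\[
\xi:=\sum_j\delta_{x_j},\qquad \chi(z):=\prod_j(z-x_j),\qquad \kappa:=\E\,\xi .
\]
Then $P_n=\E\chi$ and $d\kappa=K_n(x,x)\,d\sigma(x)$, where $K_n$ is the Christoffel--Darboux kernel; see \cite{Kui}.

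It is natural to ask whether positivity alone forces the zeros of $P_n$, the sign changes of $L_n$ and the measures $\kappa$ and $\xi$ to be distributed in the same way. For ordinary orthogonal polynomials $K_n$ is the kernel of an orthogonal projection, and affirmative answers are in \cite{Sim,BD1}. For multiple orthogonality the projection is oblique, and its norm is not under control. The general theorems of Hardy \cite{H1,H2} and of \'Swiderski and Van Assche \cite{SV} therefore assume bounds on recurrence coefficients, and so does the fluctuation theory of Breuer and Duits \cite{BD2}. They concern the macroscopic scale. Such bounds can be hard to verify: in \cite{MS} they are deduced from an additional hypothesis on the zeros. The lack of general results connecting the asymptotics of the two types is noted in \cite{MRS}.

We answer the question affirmatively, for every positive system and at every scale, with estimates that hold for each $n$ and contain only absolute constants.

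The proof combines two facts. The first is the determinantal formula for averages of ratios of characteristic polynomials \cite{FS,BOS,ASW}. The second is a zero-free region for $\E\prod\phi(x_j)$, which we derive from the classical properties of sign changes \cite{Kar}; a different zero-free property of totally nonnegative subspaces was found by Purbhoo \cite{Pur}. Together they show that a certain logarithmic derivative is univalent, so that Koebe's theorem applies. The use of zero-free regions to control fluctuations follows \cite{LPRS}, and the passage from differentiability of the free energy to equidistribution follows \cite{BBW}.

Section 2 contains the statements. In Section 3 we discuss examples and show that the estimates are sharp. The two tools are developed in Section 4, and the remaining sections are devoted to the proofs.

\section{Statement of the main results}\label{sec2}

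Throughout, $C$ and $c$ denote positive absolute constants unless stated otherwise. The Cauchy transform of a measure $\nu$ is $\widehat\nu(z)=\int(z-x)^{-1}d\nu(x)$. We identify $\overline\R=\R\cup\{\infty\}$ with the unit circle by $u=(x-i)/(x+i)$. For a continuous function $g=\sum_{k\in\mathbb Z}g_ku^k$ on $\overline\R$ we put
\[
\|g\|:=\sum_{k\in\mathbb Z}|k|\,|g_k| .
\]
This seminorm is finite for $g\in C^2(\overline\R)$.

\begin{teo}\label{teo:local}
For every positive system, $P_n$ and $R_n$ have no zeros in $\C\setminus\R$, and there
\begin{equation}\label{local}
\left|\frac{P_n'(z)}{P_n(z)}-\widehat\kappa(z)\right|\le\frac{7}{2|\Im z|},\qquad
\left|\frac{R_n'(z)}{R_n(z)}+\widehat\kappa(z)\right|\le\frac{7}{2|\Im z|},
\end{equation}
\begin{equation}\label{var}
\E\,\bigl|\widehat\xi(z)-\widehat\kappa(z)\bigr|^2=\frac{1-|\E[\chi(z)/\chi(\bar z)]|^2}{4|\Im z|^2}\le\frac1{4|\Im z|^2}.
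\end{equation}
For every real $g$ with $\|g\|<\infty$,
\begin{equation}\label{test}
\Bigl|\sum_{P_n(x)=0}g(x)-\int g\,d\kappa\Bigr|\le14\|g\|,\qquad \E\exp\int g\,d(\xi-\kappa)\le e^{2\|g\|^2}.
\end{equation}
\end{teo}

Zeros are counted with multiplicity. Positivity is preserved by affine changes of variable, so \eqref{test} holds with the same constants for $g((x-a)/\eta)$, whatever the centre $a$ and the scale $\eta$. No contraction of the zeros has to be chosen in advance.

Suppose that there is a monic polynomial $\Pi_n$ of degree $n-1$ with real zeros such that $\Pi_nL_n\ge0$ $\sigma$-almost everywhere. This is so for AT systems, and we call the zeros of $\Pi_n$ the \emph{sign changes} of $L_n$. Whenever $\Pi_n$ exists, we will also obtain
\begin{equation}\label{typeI}
\left|\frac{\Pi_n'(z)}{\Pi_n(z)}-\widehat\kappa(z)\right|\le\frac{9}{2|\Im z|}.
\end{equation}

Let $\nu_P$ be the normalized zero counting measure of a polynomial $P$. When we speak of a sequence of systems, both $\sigma$ and the $w_k$ may depend on $n$ in an arbitrary way.

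\begin{cor}\label{cor}
{\rm(a)} Take any sequence of positive systems and a probability measure $\lambda$ on $\overline\R$. If one of the following relations holds in the weak topology, then all of them hold:
\[
\nu_{P_n}\to\lambda,\qquad \kappa/n\to\lambda,\qquad \xi/n\to\lambda\ \text{ almost surely}.
\]
The relation $\nu_{\Pi_n}\to\lambda$ may be added to the list when the $\Pi_n$ exist.

{\rm(b)} If $\operatorname{supp}\sigma\subset[-1,1]$, then for $|z|>1$ and $Y\in\{P_n,1/R_n\}$,
\[
\Bigl|\log Y(z)-\int\log(z-x)\,d\kappa(x)\Bigr|\le\frac72\log\frac{|z|+1}{|z|-1},
\]
where the branch of the difference vanishes at infinity.
\end{cor}

Thus $\kappa$ determines $P_n$ and $R_n$ up to bounded factors, and not only in the sense of $n$-th roots. The next result plays the role of the Chebyshev--Markov--Stieltjes inequalities.

\begin{teo}\label{teo:count}
Take a positive system, an interval $\Gamma=[a,b]$ and $0<\eta\le(b-a)/2$. Put
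\[
\Gamma_+=[a-\eta,b+\eta],\qquad \Gamma_-=[a+\eta,b-\eta],\qquad \ell=\log\frac{b-a}{\eta}.
\]
\begin{itemize}
\item[(a)] The number $Z(\Gamma)$ of zeros of $P_n$ in $\Gamma$ satisfies
\[
\kappa(\Gamma_-)-C\ell\le Z(\Gamma)\le\kappa(\Gamma_+)+C\ell .
\]
The same is true for the zeros of $\Pi_n$.
\item[(b)] The variable $\xi(\Gamma)$ is distributed as a sum of independent Bernoulli variables, and
\[
\Var\xi(\Gamma)\le C\bigl(\ell+\kappa(\Gamma_+\setminus\Gamma_-)\bigr).
\]
\end{itemize}
\end{teo}

For instance, if $\operatorname{supp}\sigma\subset[-1,1]$, the L\'evy distance between $\nu_{P_n}$ and $\kappa/n$ is $O(n^{-1}\log n)$. If the intervals of length $2/n$ centred at $a$ and $b$ have bounded $\kappa$-measure, then $\Var\xi(\Gamma)=O(\log n)$, as for the Gaussian unitary ensemble \cite{CL}. By (b), $\xi(\Gamma)$ obeys Bernstein's inequality, and it obeys the central limit theorem whenever its variance diverges. For Hermitian kernels the Bernoulli representation is well known \cite{HKPV}.

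We turn to equilibrium problems. For a sequence of positive systems and a real $f\in C(\overline\R)$ set
\[
D_n(f):=\det\Bigl[\int x^{j-1}e^{nf}w_k\,d\sigma\Bigr]_{j,k=1}^n,\qquad \Lambda_n(f):=\frac1{n^2}\log\frac{D_n(f)}{D_n(0)} .
\]
For a real signed measure $\nu$ of total mass zero on $\overline\R$, let
\[
\nu_k:=\int u^{-k}d\nu,\qquad I(\nu):=\sum_{k\ge1}\frac{|\nu_k|^2}{k}\in[0,+\infty].
\]
This is the logarithmic energy $\iint\log|x-y|^{-1}d\nu\,d\nu$ whenever the latter converges absolutely and $\int\log(1+x^2)\,d|\nu|<\infty$.

\begin{teo}\label{teo:equil}
Every sequence of positive systems has a subsequence along which $\Lambda(f)=\lim\Lambda_n(f)$ exists for all $f\in C(\overline\R)$. Along any such subsequence, and for any real $\varphi\in C(\overline\R)$, consider the convex functional
\[
J_\varphi(\mu):=\sup_f\Bigl(\int f\,d\mu-\Lambda(f)\Bigr)+\int\varphi\,d\mu
\]
on the probability measures on $\overline\R$.
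\begin{itemize}
\item[(a)] $J_\varphi$ has a unique minimizer $\lambda_\varphi$, and
\begin{equation}\label{coercive}
J_\varphi(\mu)\ge J_\varphi(\lambda_\varphi)+\tfrac12I(\mu-\lambda_\varphi).
\end{equation}
\item[(b)] The polynomials of type II for the weights $e^{-n\varphi}w_k$ satisfy $\nu_{P_n}\to\lambda_\varphi$.
\item[(c)] For the same weights, $\xi/n$ satisfies the large deviation principle with speed $n^2$ and rate function $J_\varphi-J_\varphi(\lambda_\varphi)$.
\end{itemize}
\end{teo}

Unbounded external fields and constraints are carried by the weights and by $\sigma$. The theorem does not give $J_\varphi$ in closed form, and subsequences cannot be avoided even for ordinary orthogonal polynomials. It reduces the weak asymptotics of any positive system to the $n^2$-th root asymptotics of its moment determinants.

Finally, the monomials hidden in $\Delta(x)$ may be replaced by other functions. Let $q_1,\dots,q_n$ and $w_1,\dots,w_n$ be real, with all $q_jw_k\in L^1(\sigma)$. We call them a \emph{positive pair} if $\det[q_k(x_j)]$ and $\det[w_k(x_j)]$ are nonnegative for almost all $x_1<\dots<x_n$ and their product does not vanish almost everywhere. This product defines an ensemble as in \eqref{ens}. Let $\mathcal Q$ be the span of the $q_k$. For multiple orthogonality of mixed type \cite{DaK}, with $p$ weights on the side of $\mathcal Q$, we have
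\begin{equation}\label{rank}
\dim(\mathcal Q+x\mathcal Q)\le n+p .
\end{equation}

\begin{teo}\label{teo:mixed}
For a positive pair and any interval $\Gamma$, the variable $\xi(\Gamma)$ is distributed as a sum of independent Bernoulli variables. If \eqref{rank} holds, then for $z\notin\R$ and real $g$,
\begin{equation}\label{mixed}
\E\,\bigl|\widehat\xi(z)-\widehat\kappa(z)\bigr|^2\le\frac{p^2}{2|\Im z|^2},\qquad \E\exp\int g\,d(\xi-\kappa)\le e^{4p^2\|g\|^2}.
\end{equation}
For a sequence of such pairs with $\operatorname{supp}\sigma\subset[-1,1]$ and $p=o(\sqrt n)$, the zeros of $\E\chi$ lie in $[-1,1]$ and $\nu_{\E\chi}-\kappa/n\to0$.
\end{teo}

\section{Examples and sharpness of the estimates}

\subsection{Nikishin systems with a discrete component}
Let $\sigma_1$ be a positive measure on $[0,\infty)$ with finite moments. Let $\sigma_2$ be a positive measure on $(-\infty,0)$ with $\int|t|^{-1}d\sigma_2(t)<\infty$, and suppose that both supports are infinite. Take $\sigma=\sigma_1$, $n=2l$, and the functions $x^j$ and $x^j\widehat\sigma_2(x)$, $0\le j<l$.

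If $\sigma_2$ has compact support, $x^j\widehat\sigma_2(x)$ differs from $\int t^j(x-t)^{-1}d\sigma_2(t)$ by a polynomial of degree less than $l$. Hence, by the Cauchy--Vandermonde formula,
\[
\det[w_k(x_j)]=\pm\frac{\Delta(x)}{l!}\int\frac{\Delta(t)^2}{\prod_{i,j}(x_i-t_j)}\,d\sigma_2(t_1)\cdots d\sigma_2(t_l),
\]
with a sign that depends only on $l$. By truncation and monotone convergence the formula holds in general, so the system is positive.

Therefore our results apply to the polynomials studied in \cite{ALM}, with any contraction. They require no assumption on the spacing or size of the masses of $\sigma_2$, or on the density of $\sigma_1$. When the main theorem of \cite{ALM} applies, Corollary \ref{cor} shows that its measure $\lambda_1/2$ is also the limit for the type I sign changes, for $\kappa/n$ and for the random points.

\subsection{Random matrix models}
The eigenvalues in the model with external source form the ensemble \eqref{ens} with $w_k=e^{-n(V(x)-a_kx)}$, or a confluent form of it \cite{Kui}. Theorems \ref{teo:local} and \ref{teo:count} hold for every confining Borel potential and every source, including critical points of the spectrum. The same applies to the eigenvalues of one matrix in the two-matrix model. There, the convergence of the spectral measure proved in \cite{Gui} passes to the zeros of the biorthogonal polynomials.

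Other polynomial ensembles are the squared singular values of products of complex Ginibre matrices \cite{KS}, for which our bounds are uniform in the number of factors, and the eigenvalues of the $n\times n$ corner of $UAU^*$ \cite{Ol}. Here $A$ is an $N\times N$ Hermitian matrix with simple spectrum, $n<N$, and $U$ is a Haar unitary. In the last case $P_n$ is proportional to the $(N-n)$-th derivative of $\det(z-A)$.

\subsection{Nested pairs}
Fix $0<a_1<\dots<a_n$ and $c_k>0$. Let $\sigma$ be the counting measure of $\{\pm a_k\}$, and let $w_k$ vanish except for
\[
w_k(a_k)=1,\qquad w_k(-a_k)=(-1)^{k-1}c_k .
\]
If $x_k=\pm a_k$, the sign of $\Delta(x)$ is $\prod(\operatorname{sgn}x_k)^{k-1}$. So the system is positive. The ensemble has one point in each pair, with probability proportional to $|\Delta(x)|\prod_{x_k<0}c_k$.

First take $a_k=4^k$, $P(x)=\prod_{j=1}^n(x-4^j/2)$ and $c_k=|P(a_k)/P(-a_k)|$. Then $P$ is orthogonal to all the $w_k$, so $P_n=P$ has no negative zeros. We have $c_k\ge c$. Given the other points, the odds of the event $x_k<0$ are
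\[
c_k\prod_{j\ne k}\Bigl|\frac{a_k+x_j}{a_k-x_j}\Bigr|\ge c .
\]
For $\Gamma=[-4^n-1,0]$ and $\eta=1$ we get $Z(\Gamma)=0$ and $\kappa(\Gamma_-)\ge c\,\ell$. Hence the order of the error in Theorem \ref{teo:count}(a) is optimal. In part (b) it is optimal by \cite{CL}.

Now take $a_k=k/n$ and $c_k=1$. The limit points $\mu$ of $\xi/n$ are the measures whose even part is the uniform distribution $\lambda$ on $[-1,1]$. There are only $2^n$ configurations, and they lie on the lattice $n^{-1}\mathbb Z$. So the probability of a configuration close to $\mu$ is $\exp(-\frac12n^2I(\mu-\lambda)+o(n^2))$; here we use that the odd measure $\mu-\lambda$ has zero mutual energy with $\lambda$. Thus the constant $1/2$ in \eqref{coercive} is optimal.

\section{Averages of multiplicative statistics}

\subsection{A zero-free region}
Consider a positive pair; a positive system is the case $q_k=x^{k-1}$. For a bounded Borel function $\phi$ put
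\[
A(\phi):=\Bigl[\int w_k\,\phi\,q_j\,d\sigma\Bigr]_{k,j=1}^n,\qquad T(\phi):=A(1)^{-1}A(\phi).
\]
By Andr\'eief's identity, $\det A(1)>0$ and
\begin{equation}\label{andreief}
\E\prod_j\phi(x_j)=\det T(\phi).
\end{equation}

If all the $w_k$ are multiplied by $e^h$, with $h$ real and bounded, we obtain another positive pair, which we call a \emph{tilt}. The second derivative of $t\mapsto\log\E\exp(t\int g\,d\xi)$ is the variance of $\int g\,d\xi$ in a tilt. Hence, for bounded real $g$,
\begin{equation}\label{tilt}
\Var\int g\,d\xi\le v\ \text{ in all tilts}\quad\Longrightarrow\quad\E\exp\int g\,d(\xi-\kappa)\le e^{v/2}.
\end{equation}

We call a pair \emph{strict} if $\sigma$ is the counting measure of a finite set $y_1<\dots<y_M$ and all $n\times n$ minors of $[q_k(y_l)]$ and of $[w_k(y_l)]$ are positive.

\begin{lemma}\label{approx}
Given a positive pair and countably many bounded Borel functions $\phi$, there is a sequence of strict pairs whose matrices $A(\phi)$ converge to those of the given pair, and for which the sums $\sum_l|q_j(y_l)w_k(y_l)|$ stay bounded.
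\end{lemma}

{\bf Proof.} Absorbing a density into the $w_k$, assume that $\sigma$ is a probability measure. Replace it by the empirical measure of an independent sample, and absorb the masses into the $w_k$. Almost surely all the ordered minors are nonnegative. The law of large numbers gives the required convergence and boundedness. In particular, both matrices have rank $n$ for large samples.

Now multiply them on the right by $[\varepsilon^{(l-l')^2}]_{l,l'}$, where $0<\varepsilon<1$. This matrix is strictly totally positive and tends to the identity as $\varepsilon\to0$. By the Cauchy--Binet formula all the $n\times n$ minors become positive. \hfill$\Box$

\medskip

The \emph{cyclic variation} of a real function $\theta$ is
\[
V(\theta):=\sup\sum_{l=1}^M|\theta(y_{l+1})-\theta(y_l)|,\qquad y_1<\dots<y_M,\quad y_{M+1}:=y_1 .
\]
If $\theta$ is smooth and has equal limits at $\pm\infty$, then $V(\theta)=\int|\theta'|\,dx$.

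\begin{teo}\label{zerofree}
Let $\phi=e^{h+i\theta}$, where $h$ and $\theta$ are real, $h$ is a bounded Borel function and $V(\theta)<2\pi$. Then $\E\prod\phi(x_j)\ne0$ for every positive pair.
\end{teo}

{\bf Proof.} Suppose first that the pair is strict. We need two classical facts on real vectors indexed by $y_1,\dots,y_M$. Zero entries are ignored when sign changes are counted.

A vector in $\mathcal Q$ has at most $n-1$ sign changes. Otherwise it alternates at $n+1$ points. Appending it to the rows $q_k$ at these points gives a vanishing determinant, whose expansion consists of nonzero terms of one sign.

A nonzero vector $r$ orthogonal to all the $w_k$ has at least $n$ sign changes. Indeed, any $n$ columns of $[w_k(y_l)]$ are independent, so $r$ has more than $n$ nonzero entries. If it had fewer than $n$ sign changes, its support could be split into exactly $n$ consecutive blocks of constant sign. The $n$ vectors $\sum_{l\in\text{block}}|r_l|\,(w_k(y_l))_k$ would be dependent. But their determinant is positive by multilinearity.

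Assume that $\det A(\phi)=0$. Then $q\phi$ is orthogonal to all the $w_k$ for some nonzero complex combination $q$ of the $q_k$. Discard the points where $q$ vanishes, and number the remaining ones $1,\dots,M'$. Put
\[
b_l=q(y_l),\qquad a_l=q(y_l)\phi(y_l),
\]
and close the sequences by $b_{M'+1}=(-1)^{n-1}b_1$ and $a_{M'+1}=(-1)^{n-1}a_1$.

For almost every $\alpha\in[0,\pi)$, the numbers of sign changes in the closed sequences $\Re(e^{i\alpha}b_l)$ and $\Re(e^{i\alpha}a_l)$ have the parity of $n-1$. By the two facts, the first number is at most $n-1$ and the second is at least $n+1$. The set of $\alpha$ for which $\Re(e^{i\alpha}a)$ and $\Re(e^{i\alpha}a')$ have opposite signs has length equal to the angle $\angle(a,a')\in[0,\pi]$. Integrating over $\alpha$, we obtain
\[
(n+1)\pi\le\sum_l\angle(a_l,a_{l+1})\le\sum_l\angle(b_l,b_{l+1})+V(\theta)\le(n-1)\pi+V(\theta).
\]
This contradicts $V(\theta)<2\pi$.

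For a general pair consider the entire function $t\mapsto\det A(e^{h+t\theta})$, which is positive for real $t$. By Lemma \ref{approx} and Vitali's theorem it is a locally uniform limit of the corresponding functions for strict pairs. These have no zeros in the strip $|\Im t|\,V(\theta)<2\pi$. Hurwitz's theorem shows that the limit does not vanish at $t=i$. \hfill$\Box$

\begin{cor}\label{bernoulli}
For a positive pair and an interval $\Gamma$, the variable $\xi(\Gamma)$ is distributed as a sum of independent Bernoulli variables.
\end{cor}

{\bf Proof.} For $t\notin(-\infty,0]$, take $\phi=t$ on $\Gamma$ and $\phi=1$ elsewhere. Then $V(\theta)\le2|\arg t|<2\pi$. So the polynomial $\E\,t^{\xi(\Gamma)}$ has only real nonpositive zeros, and it splits into factors $1-p_k+p_kt$ with $0\le p_k\le1$. \hfill$\Box$

\subsection{Ratios of characteristic polynomials}
We return to positive systems. For $\zeta\notin\R$ put
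\[
F(z,\zeta):=\E\,\frac{\chi(z)}{\chi(\zeta)},\qquad G(z,\zeta):=\frac{F(z,\zeta)}{z-\zeta}.
\]
The following formula is known \cite{FS,BOS,ASW}. We include its short proof.

\begin{lemma}\label{ratios}
For distinct points $z_1,\dots,z_r,\zeta_1,\dots,\zeta_r$ with $\zeta_b\notin\R$,
\begin{equation}\label{fay}
\det\Bigl[\frac1{z_a-\zeta_b}\Bigr]\;\E\prod_{a=1}^r\frac{\chi(z_a)}{\chi(\zeta_a)}=\det\bigl[G(z_a,\zeta_b)\bigr].
\end{equation}
Moreover, $R_n=\E(1/\chi)$.
\end{lemma}

{\bf Proof.} Evaluate the functions $(x-\zeta_1)^{-1},\dots,(x-\zeta_r)^{-1},1,x,\dots,x^{n-1}$ at the points $z_1,\dots,z_r,x_1,\dots,x_n$. By the Cauchy--Vandermonde formula, the resulting determinant is
\[
\det\Bigl[\frac1{z_a-\zeta_b}\Bigr]\,\Delta(x)\prod_a\frac{\chi(z_a)}{\chi(\zeta_a)}.
\]
Integrate it against $\det[w_k(x_j)]\prod d\sigma(x_j)$, and take the Schur complement of the block $A(1)$. The left side of \eqref{fay} becomes the determinant with entries
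\[
\frac1{z_a-\zeta_b}-\int\frac{K_n(z_a,x)}{x-\zeta_b}\,d\sigma(x),\qquad K_n(z,x)=\sum_{j,k}z^{j-1}\bigl(A(1)^{-1}\bigr)_{jk}\,w_k(x).
\]
The case $r=1$ identifies these entries with $G(z_a,\zeta_b)$. The coefficient of $z^{n-1}$ in $K_n(z,x)$ is $L_n(x)$, so letting $z\to\infty$ in this identification gives the last assertion. \hfill$\Box$

\medskip

Let $\C_+$ be the upper half-plane, and let $d(z,\zeta)$ be the distance in the metric $|dz|/\Im z$. Thus
\[
\cosh^2\frac{d(z,\zeta)}2=\frac{|z-\bar\zeta|^2}{4\Im z\,\Im\zeta}.
\]
Formula \eqref{fay} for the points $z,\bar z$ and $\zeta,\bar\zeta$ reads
\[
\Bigl(\frac1{|z-\zeta|^2}-\frac1{|z-\bar\zeta|^2}\Bigr)\,\E\Bigl|\frac{\chi(z)}{\chi(\zeta)}\Bigr|^2=|G(z,\zeta)|^2-|G(z,\bar\zeta)|^2 .
\]
Dropping the last term, we get a reverse Cauchy--Schwarz inequality:
\begin{equation}\label{reverse}
\E\Bigl|\frac{\chi(z)}{\chi(\zeta)}\Bigr|^2\le\cosh^2\frac{d(z,\zeta)}2\;|F(z,\zeta)|^2,\qquad z,\zeta\in\C_+ .
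\end{equation}
In particular, $F$ has no zeros in $\C_+\times\C_+$.

\section{Proof of Theorem \ref{teo:local}}

By symmetry it is enough to work in $\C_+$. We begin with a lemma that converts estimates of Cauchy transforms into estimates for test functions. Put
\[
p_z(x):=\frac{\Im z}{|x-z|^2},\qquad \theta_{z,\zeta}(x):=\arg\frac{x-z}{x-\zeta},\qquad z,\zeta\in\C_+,
\]
with the continuous branch that vanishes at infinity. Then $\int p_z\,dx=\pi$ and $\theta_{z,\zeta}'=p_z-p_\zeta$, so that $V(\theta_{z,\zeta})<2\pi$.

\begin{lemma}\label{fourier}
Let $\nu$ be a real signed measure on $\overline\R$ of total mass zero, with $|\widehat\nu(z)|\le B/\Im z$ in $\C_+$. Then
\[
\Bigl|\int g\,d\nu\Bigr|\le4B\|g\|,\qquad\Bigl|\int\theta_{z,\zeta}\,d\nu\Bigr|\le B\,d(z,\zeta).
\]
For a random $\nu$ the same holds with moduli replaced by $L^2$ norms.
\end{lemma}

{\bf Proof.} Let $v=(z-i)/(z+i)$. Integrating the identity
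\[
\frac{u+v}{u-v}=-iz+i\,\frac{1+z^2}{z-x}
\]
gives $2\sum_{k\ge1}\nu_kv^k=i(1+z^2)\,\widehat\nu(z)$. Since $|1+z^2|/\Im z=4|v|/(1-|v|^2)$, Cauchy's estimate on $|v|=r$ yields
\[
|\nu_k|\le\frac{2Br^{1-k}}{1-r^2}.
\]
Take $r^2=1-1/k$, or $r\to0$ if $k=1$, to get $|\nu_k|\le4Bk$. This proves the first bound. For the second, integrate $\widehat\nu$ along the geodesic from $\zeta$ to $z$ and take the imaginary part. In the random case use Minkowski's inequality. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{teo:local}.} Apply \eqref{fay} with $z_1=z+\varepsilon$, $\zeta_1=z$, $z_2=\zeta+\varepsilon'$ and $\zeta_2=\zeta$. Multiply by $\varepsilon\varepsilon'$ and compare the coefficients of $\varepsilon\varepsilon'$. As $\chi'/\chi=\widehat\xi$, we find
\[
\E\bigl[\widehat\xi(z)\widehat\xi(\zeta)\bigr]-\widehat\kappa(z)\widehat\kappa(\zeta)=\frac{F(z,\zeta)F(\zeta,z)-1}{(z-\zeta)^2}.
\]
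For $\zeta=\bar z$ this is \eqref{var}.

\medskip

We now prove \eqref{local}. As $\zeta\to\infty$ along the positive imaginary axis, $\zeta^nF(\cdot,\zeta)\to P_n$ by dominated convergence. As $z\to\infty$, $z^{-n}F(z,\cdot)\to R_n$. Both limits are locally uniform and not identically zero. By \eqref{reverse} and Hurwitz's theorem, $P_n$ and $R_n$ have no zeros in $\C_+$.

Fix $z\in\C_+$, put $\eta=\Im z$, and consider
\[
\psi(\zeta):=\frac{\partial_zG(z,\zeta)}{G(z,\zeta)}=\frac1{\zeta-z}+\frac{\partial_zF(z,\zeta)}{F(z,\zeta)},\qquad\zeta\in\C_+ .
\]
The only pole of $\psi$ is at $z$, and
\[
\psi(\zeta)=\frac1{\zeta-z}+\widehat\kappa(z)+O(\zeta-z),\qquad \lim_{\zeta\to i\infty}\psi(\zeta)=\frac{P_n'(z)}{P_n(z)}.
\]
In \eqref{fay} with $r=2$, divide by $z_1-z_2$ and let $z_1,z_2\to z$. For $\zeta,\zeta'\neq z$ this gives
\begin{equation}\label{wronskian}
\psi(\zeta)-\psi(\zeta')=\Bigl(\frac1{\zeta-z}-\frac1{\zeta'-z}\Bigr)\,\frac1{F(z,\zeta)F(z,\zeta')}\;\E\,\frac{\chi(z)^2}{\chi(\zeta)\chi(\zeta')}.
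\end{equation}
The last expectation is $\E\prod\phi(x_j)$ for
\[
\phi(x)=\frac{(x-z)^2}{(x-\zeta)(x-\zeta')},\qquad (\arg\phi)'=2p_z-p_{\zeta'}-p_\zeta .
\]

Introduce the coordinate $t=(\zeta-z)/(\zeta-\bar z)$ in the unit disc, and let $t'$ correspond to $\zeta'$. If $|t'|<1/3$, Harnack's inequality gives $p_{\zeta'}<2p_z$ on $\R$. Then $2p_z-p_{\zeta'}$ and $p_\zeta$ are both positive, and each has integral $\pi$. Consequently $V(\arg\phi)<2\pi$ for \emph{every} $\zeta\in\C_+$. Theorem \ref{zerofree} and \eqref{wronskian} show that
\[
\psi(\zeta)\ne\psi(\zeta')\qquad\text{if }\zeta\ne\zeta',\quad|t'|<1/3 .
\]

Since $2i\eta/(\zeta-z)=1/t-1$, we have
\[
\Psi(t):=2i\eta\bigl(\psi(\zeta)-\widehat\kappa(z)\bigr)+1=\frac1t+O(t).
\]
We have proved that $\Psi$ is univalent in $|t|<1/3$, and that in this disc it omits every value it takes for $|t|\ge1/3$. A function $s+O(1/s)$ univalent in $|s|>1$ omits only values of modulus at most $2$; this is a form of Koebe's theorem \cite[Chapter 2]{Dur}. Applying it to $\Psi/3$ in the variable $s=1/(3t)$, we get $|\Psi(t)|\le6$ for $|t|\ge1/3$. Letting $\zeta\to i\infty$ proves the first inequality in \eqref{local}.

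For the second, fix $\zeta$ and use instead the function
\[
z\longmapsto\frac{\partial_\zeta G(z,\zeta)}{G(z,\zeta)}=\frac1{z-\zeta}-\widehat\kappa(\zeta)+O(z-\zeta).
\]
It tends to $R_n'(\zeta)/R_n(\zeta)$ as $z\to\infty$. It satisfies \eqref{wronskian} with the roles of the variables exchanged and with the expectation $\E[\chi(z)\chi(z')/\chi(\zeta)^2]$. This only changes the sign of $\arg\phi$, so the same argument applies.

The first inequality in \eqref{test} follows from Lemma \ref{fourier} with $B=7/2$. By \eqref{var} and the same lemma,
\begin{equation}\label{varg}
\Var\int g\,d\xi\le4\|g\|^2 .
\end{equation}
This holds in all tilts, so \eqref{tilt} gives the second inequality in \eqref{test}. \hfill$\Box$

\medskip

{\bf Proof of \eqref{typeI} and of Corollary \ref{cor}.} By the orthogonality of $L_n$, the product $H=\Pi_nR_n$ is the Cauchy transform of the probability measure $\Pi_nL_n\,d\sigma$. Hence $|H'(z)|\le|\Im H(z)|/|\Im z|$, and therefore $|H'/H|\le1/|\Im z|$. Together with \eqref{local} this gives \eqref{typeI}. When Lemma \ref{fourier} is applied to the zeros of $\Pi_n$, we add one point at infinity to make the total mass $n$.

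Part (a) of the corollary follows from \eqref{test} and \eqref{typeI}, applied to trigonometric polynomials in $u$, and from the Borel--Cantelli lemma.

For (b), note that $P_n=\E\chi$ and $R_n=\E(1/\chi)$ have no zeros on $\R\setminus[-1,1]$. So $h=Y'/Y-\widehat\kappa$ is holomorphic off $[-1,1]$, and it is $O(z^{-2})$ at infinity. On the circle $|z|=\rho>1$ we have $|z^2-\rho^2|=2\rho|\Im z|$, whence $|(z^2-\rho^2)h(z)|\le7\rho$. By the maximum principle this bound holds for $|z|\ge\rho$. Letting $\rho\to1$ gives $|h(z)|\le7/(|z|^2-1)$. It remains to integrate along the ray from $z$ to infinity. \hfill$\Box$

\section{Proof of Theorem \ref{teo:count}}

Lemma \ref{fourier} would bound the variance of a smoothed count by $C\ell^2$. The following estimate saves one factor of $\ell$.

\begin{lemma}\label{arg}
For $z,\zeta\in\C_+$, the variable $X=\int\theta_{z,\zeta}\,d\xi$ satisfies $\Var X\le C\,d(z,\zeta)$.
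\end{lemma}

{\bf Proof.} Write $d=d(z,\zeta)$ and $\chi(z)/\chi(\zeta)=Ye^{iX}$ with $Y>0$. For real $a$, apply \eqref{reverse} in the tilt of the ensemble by $e^{aX}/Y$. With the Cauchy--Schwarz inequality we get
\[
\cosh^2(d/2)\,\bigl|\E e^{(a+i)X}\bigr|^2\ge\E[e^{aX}Y]\;\E[e^{aX}/Y]\ge\bigl(\E e^{aX}\bigr)^2 .
\]
Let $\Omega(t)=\log\E e^{t(X-\E X)}$. By Theorem \ref{zerofree}, $\Omega$ is holomorphic in a strip wider than $|\Im t|\le1$. On $\R$ it is convex and nonnegative, with $\Omega(0)=0$. The inequality above gives
\[
\Re\Omega(a\pm i)\ge\Omega(a)-d/2 .
\]

Since $X$ is bounded, $\Re\Omega(t)\le\Omega(\Re t)=O(|t|)$. The Borel--Carath\'eodory inequality in discs centred on $\R$ then shows that $\Omega$ grows at most linearly in $|\Im t|\le1$. So the Poisson formula for this strip applies:
\[
0=\Omega(0)=\int_\R\frac{\Re\Omega(a+i)}{2\cosh(\pi a/2)}\,da\ge\int_\R\frac{\Omega(a)}{2\cosh(\pi a/2)}\,da-\frac d2 .
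\]
By convexity $\Omega(\pm1)\le Cd$, and hence $\Re\Omega\le Cd$ in the unit disc. Using the Borel--Carath\'eodory inequality once more, we obtain $\Var X=\Omega''(0)\le Cd$. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{teo:count}.} Fix a smooth nondecreasing function $S$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. The function
\[
g(x)=S(x)-\frac12-\frac1\pi\arctan x
\]
equals $\pi^{-1}\arctan(1/x)$ for $|x|>1$. So it is smooth on $\overline\R$, and $\|g\|\le C$.

Put $\eta'=\eta/2$, $a_\pm=a\mp\eta'$, $b_\pm=b\pm\eta'$, and
\[
f_\pm(x):=S\Bigl(\frac{x-a_\pm}{\eta'}\Bigr)-S\Bigl(\frac{x-b_\pm}{\eta'}\Bigr).
\]
Then $1_{\Gamma_-}\le f_-\le1_\Gamma\le f_+\le1_{\Gamma_+}$. With $z_\pm=a_\pm+i\eta'$ and $\zeta_\pm=b_\pm+i\eta'$ we have $d(z_\pm,\zeta_\pm)\le C\ell$ and
\begin{equation}\label{split}
f_\pm(x)=\frac1\pi\theta_{z_\pm,\zeta_\pm}(x)+g\Bigl(\frac{x-a_\pm}{\eta'}\Bigr)-g\Bigl(\frac{x-b_\pm}{\eta'}\Bigr).
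\end{equation}

The hypothesis of Lemma \ref{fourier} is invariant under $x\mapsto(x-a_\pm)/\eta'$ and $x\mapsto(x-b_\pm)/\eta'$. Applying that lemma to the three terms of \eqref{split}, and recalling that $\ell\ge\log2$, we get
\[
\Bigl|\sum_{P_n(x)=0}f_\pm(x)-\int f_\pm\,d\kappa\Bigr|\le C\ell .
\]
The same holds for $\Pi_n$. This proves (a).

By \eqref{split}, Lemma \ref{arg} and \eqref{varg}, the variance of $\int f_\pm\,d\xi$ is at most $C\ell$ in all tilts. From \eqref{tilt} we deduce, for $N=\xi(\Gamma)$,
\[
\log\E e^{N-\E N}\le C\ell+\kappa(\Gamma_+\setminus\Gamma),\qquad \log\E e^{\E N-N}\le C\ell+\kappa(\Gamma\setminus\Gamma_-).
\]
By Corollary \ref{bernoulli}, $N$ is a sum of independent Bernoulli variables with some parameters $p_k$. So the sum of the two left sides equals
\[
\sum_k\log\bigl(1+(e+e^{-1}-2)\,p_k(1-p_k)\bigr)\ge\frac12\sum_kp_k(1-p_k)=\frac12\Var N .
\]
This proves (b). \hfill$\Box$

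\section{Proof of Theorem \ref{teo:equil}}

By \eqref{andreief}, $\Lambda_n(f)=n^{-2}\log\E\exp(n\int f\,d\xi)$. These functionals are convex and $1$-Lipschitz in the uniform norm. Since $C(\overline\R)$ is separable, convergent subsequences exist. We fix one.

For smooth $g$ and continuous $f$, inequality \eqref{varg}, applied in a tilt, gives
\[
0\le\frac{d^2}{dt^2}\Lambda_n(f+tg)\le4\|g\|^2 .
\]
Hence $t\mapsto\Lambda(f+tg)$ is differentiable. By uniform approximation and the Lipschitz property, this remains true for continuous $g$. Thus $\Lambda$ is finite and G\^ateaux differentiable.

The external field $\varphi$ is a tilt, and it replaces $\Lambda(f)$ by $\Lambda(f-\varphi)-\Lambda(-\varphi)$. So it suffices to treat $\varphi=0$. Write $J=J_0$.

The derivatives of the convex functions $\Lambda_n(tg)$ at $t=0$ are $n^{-1}\int g\,d\kappa$, and they converge to the derivative of $\Lambda(tg)$. Hence $\kappa/n$ tends to a probability measure $\lambda$, and $\nu_{P_n}\to\lambda$ by Corollary \ref{cor}. Since $\Lambda(f)\ge\int f\,d\lambda$, we have $J(\lambda)=0$.

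An exponentially tight family whose limiting logarithmic moment generating function is finite and G\^ateaux differentiable satisfies the large deviation principle, with the Legendre transform of that function as rate \cite[Corollary 4.6.14]{DZ}. The probability measures on $\overline\R$ form a compact set, so this gives (c). It remains to prove that
\begin{equation}\label{goal}
J(\mu)\ge\tfrac12I(\mu-\lambda),
\end{equation}
which also implies that $\lambda$ is the only minimizer.

\medskip

Put $\nu=\mu-\lambda$, and fix an integer $K\ge1$ and $r\in(0,1)$. We may assume that $\nu_k\ne0$ for some $1\le k\le K$. In the coordinate $v=(z-i)/(z+i)$, let $\tau$ be the signed measure carried by the circles $|v|=r$ and $|v|=1/r$, with density
\[
\frac12\sum_{0<|k|\le K}\nu_ke^{ik\alpha}
\]
with respect to $d\alpha/2\pi$ on each of them, where $\alpha=\arg v$. In the $z$-plane, $\tau$ is symmetric with respect to $\R$ and has mass zero in each half-plane.

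Let $f(x)=-\int\log|x-z|\,d\tau(z)$, and let $I(\tau)$ be the logarithmic energy of $\tau$. For measures of mass zero, a M\"obius map preserves the energy and changes the potential by a constant. Expanding the logarithm in Fourier series, we find
\begin{equation}\label{energies}
\int f\,d\nu=\sum_{k=1}^Kr^k\,\frac{|\nu_k|^2}k,\qquad I(\tau)=\sum_{k=1}^K\frac{1+r^{2k}}2\,\frac{|\nu_k|^2}k .
\end{equation}

Let $\tau^\pm$ be the positive and negative parts of $\tau|_{\C_+}$, let $M$ be their common mass, and put $N=\lfloor nM\rfloor$. Choose $z_1,\dots,z_N$ independently according to $\tau^-/M$, and $\zeta_1,\dots,\zeta_N$ according to $\tau^+/M$. By the laws of large numbers for empirical measures and for $U$-statistics, the points can be fixed so that:
\begin{itemize}
\item $|z_a-\zeta_b|\ge n^{-3}$ for all $a,b$;
\item $n^{-1}\sum_a\log|(x-z_a)/(x-\zeta_a)|^2\to f(x)$ uniformly on $\overline\R$;
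\item the Cauchy determinant of the $2N$ points $z_a,\bar z_a$ against the $2N$ points $\zeta_b,\bar\zeta_b$ has modulus $\exp(-\frac12n^2I(\tau)+o(n^2))$.
\end{itemize}

Let $\gamma(z)=\int\log|(x-z)/(x-i)|\,d\kappa(x)$. For $z$ and $\zeta$ on the two circles, \eqref{test} applied to $g=\log|(x-z)/(x-\zeta)|$ gives
\[
|F(z,\zeta)|\le C_r\,e^{\gamma(z)-\gamma(\zeta)},
\]
where $C_r$ depends only on $r$. Put $Y=\prod_a|\chi(z_a)/\chi(\zeta_a)|^2$. Apply \eqref{fay} to our points, and estimate the determinant on the right term by term. In every term the factors $e^{\gamma(z)-\gamma(\zeta)}$ multiply to $e^{\E\log Y}$. Therefore
\[
\E Y\le(2N)!\,(C_rn^3)^{2N}\exp\bigl(\E\log Y+\tfrac12n^2I(\tau)+o(n^2)\bigr).
\]
Taking logarithms and dividing by $n^2$, we obtain $\Lambda(f)\le\int f\,d\lambda+\frac12I(\tau)$. Hence
\[
J(\mu)\ge\int f\,d\nu-\tfrac12I(\tau).
\]
Insert \eqref{energies}, and let $r\to1$ and then $K\to\infty$. This gives \eqref{goal}. \hfill$\Box$

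\section{Proof of Theorem \ref{teo:mixed}}

The first assertion is Corollary \ref{bernoulli}. For the variance we replace Lemma \ref{ratios} by an inequality for matrix symbols, which is suggested by Kenyon's loop expansion for the double-dimer model \cite{Ken}. If $\Phi=[\Phi_{ab}]$ is a $2\times2$ matrix function, let $A(\Phi)=[A(\Phi_{ab})]$ and $T(\Phi)=[T(\Phi_{ab})]$ be the corresponding block matrices.

We use the positivity of Temperley--Lieb immanants \cite{RS}, in the form given in \cite[Theorem 3.1]{Lam}. Let an $n\times M$ matrix have positive maximal minors $B_I$. Consider the pairs $(\omega,E)$, where $\omega$ is a noncrossing perfect matching of a subset $S$ of $\{1,\dots,M\}$ and $E$ is a subset disjoint from $S$. Say that $(I,J)$ is \emph{compatible} with $(\omega,E)$ if $I\cap J=E$, $I\triangle J=S$, and every arc of $\omega$ joins $I\setminus J$ to $J\setminus I$. Then there are numbers $c_{\omega,E}\ge0$ such that, for all $n$-element sets $I$ and $J$,
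\begin{equation}\label{TL}
B_IB_J=\sum c_{\omega,E},
\end{equation}
where the sum is over the $(\omega,E)$ with which $(I,J)$ is compatible.

\begin{lemma}\label{unitary}
For a positive pair and a Borel function $\Phi:\R\to U(2)$, we have $|\det T(\Phi)|\le1$.
\end{lemma}

{\bf Proof.} By Lemma \ref{approx} we may assume that the pair is strict. Attach a copy of $\C^2$, with basis $e_l,e_l'$, to each point $y_l$, and work in the exterior algebra of their direct sum. By the Cauchy--Binet formula,
\[
\det A(\Phi)=\langle\Psi^w,\Phi\Psi^q\rangle,\qquad \Psi^q=\sum_{I,J}B_IB_J\;e_I\wedge e_J' .
\]
Here $B_I$ are the minors of $[q_k(y_l)]$, the vector $\Psi^w$ is defined in the same way, and $\Phi$ acts by $\Phi(y_l)$ at the site $l$. By \eqref{TL}, both vectors are nonnegative combinations of the vectors
\[
\Psi_{\omega,E}=\sum_{(I,J)\text{ compatible}}e_I\wedge e_J' .
\]
So it suffices to show that
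\begin{equation}\label{loops}
|\langle\Psi_{\omega',E'},\Phi\Psi_{\omega,E}\rangle|\le\langle\Psi_{\omega',E'},\Psi_{\omega,E}\rangle .
\end{equation}

The action of $\Phi$ preserves the degree at each site. Hence both sides vanish unless $E'=E$ and $\omega'$ matches the same set $S$. In that case $\omega\cup\omega'$ is a union of $k$ cycles of even length. The right side counts the $(I,J)$ compatible with both matchings, so it equals $2^k$.

Reorder the factors of $e_I\wedge e_J'$ by sites. The position of $e_l$ in the reordered product depends only on $l$, $S$ and $E$. So, up to a common factor, the resulting sign is a product of signs attached to the sites $l\in I\setminus J$. Consequently, as an element of $\bigotimes_{l\in S}\C^2$, the vector $\Psi_{\omega,E}$ is, up to sign, the tensor product over the arcs $\{l,l'\}$ of the vectors
\[
e_l\otimes e'_{l'}\pm e'_l\otimes e_{l'} .
\]
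Each of these, regarded as a $2\times2$ matrix, is unitary. The sites of $E$ contribute the unimodular factors $\det\Phi(y_l)$. Thus the left side of \eqref{loops} is the modulus of a product of $k$ traces of $2\times2$ unitary matrices, one for each cycle. It is at most $2^k$. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{teo:mixed}.} Let
\[
\Theta(x)=\frac{x-z}{x-\bar z},\qquad \Xi=\mathrm{Id}-T(\Theta)T(\overline\Theta).
\]
Differentiating \eqref{andreief} twice, we get
\[
\Tr\Xi=\E\Bigl|\int\Theta\,d(\xi-\kappa)\Bigr|^2=4|\Im z|^2\;\E\,\bigl|\widehat\xi(z)-\widehat\kappa(z)\bigr|^2 .
\]

The matrix $T(\phi)$ represents multiplication by $\phi$ on $\mathcal Q$, followed by the projection onto $\mathcal Q$ that annihilates the functions orthogonal to the $w_k$. So $\Xi$ vanishes on those $q\in\mathcal Q$ for which $\overline\Theta q\in\mathcal Q$. By \eqref{rank}, the spaces $(x-z)\mathcal Q$ and $(x-\bar z)\mathcal Q$ meet in dimension at least $n-p$. Hence $\operatorname{rank}\Xi\le p$.

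For $0\le t\le1$, the symbol
\[
\Phi=\begin{pmatrix}\sqrt{1-t}&\sqrt t\,\Theta\\-\sqrt t\,\overline\Theta&\sqrt{1-t}\end{pmatrix}
\]
is unitary, and $\det T(\Phi)=\det(\mathrm{Id}-t\,\Xi)$. This is a polynomial in $t$ of degree at most $p$, and by Lemma \ref{unitary} it is bounded by $1$ on $[0,1]$. Its derivative at $0$ is $-\Tr\Xi$. Markov's inequality for polynomials gives $\Tr\Xi\le2p^2$, which is the first bound in \eqref{mixed}. Tilts do not change $\mathcal Q$, so the second bound follows from Lemma \ref{fourier} and \eqref{tilt}.

Suppose now that $\operatorname{supp}\sigma\subset[-1,1]$ and $z\notin[-1,1]$. Take $\phi(x)=z-x$ on $[-1,1]$, extended by constants. Its argument has cyclic variation less than $2\pi$, so $\E\chi(z)\ne0$ by Theorem \ref{zerofree}. For $t\in[2,3]$, Jensen's inequality and \eqref{mixed}, applied to a smooth extension of $\log(t-x)$, give
\[
0\le\log\E\chi(t)-\int\log(t-x)\,d\kappa(x)\le Cp^2 .
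\]
If $p=o(\sqrt n)$, every limit point of $\nu_{\E\chi}-\kappa/n$ has zero potential on $[2,3]$. Being supported on $[-1,1]$, it vanishes. \hfill$\Box$

\end{document}
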